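# The quasi-Gibbs property of logarithmic random point fields via Harnack's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osada proved that the Dyson random point fields ($\beta=1,2,4$) and the Ginibre random point field are quasi-Gibbs measures, and thereby constructed the associated interacting Brownian motions. We give a short proof of both theorems. Inside a ball, the potential of the exterior particles is harmonic up to a controlled error. Harnack's inequality then bounds the conditional density from below in terms of its mass, and this bound survives weak limits. The only facts needed about the models are the weak convergence of the finite ensembles and a bound on their one-point functions. No variance or cancellation estimate is used.

## 1. Introduction

Interacting Brownian motions in infinite dimensions are formally the solutions of

$$
dX^i_t=dB^i_t-\frac12\nabla\Phi(X^i_t)\,dt-\frac12\sum_{j\ne i}\nabla\Psi(X^i_t,X^j_t)\,dt ,
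$$

where $\Phi$ is a free potential and $\Psi$ is a pair potential. The unlabeled process $\sum_i\delta_{X^i_t}$ can be constructed from a Dirichlet form [12], given enough information on the conditional laws of its equilibrium state. For Gibbs measures, the Dobrushin–Lanford–Ruelle (DLR) equations supply this information. For the logarithmic potential

$$
\Psi(x,y)=-\beta\log|x-y|, \tag{1.1}
$$

the exterior energy in these equations diverges.

Osada [13] replaced the DLR equations by a two-sided inequality, the quasi-Gibbs property. His main results [13, Theorems 2.2 and 2.3] establish it for the Dyson and Ginibre random point fields. The proof controls the conditionally convergent sums $\sum_j y_j^{-\ell}$ over the exterior particles. This takes a separate fluctuation estimate for each model, followed by a compactness argument for conditional densities.

Other approaches have since been found. Ghosh and Peres [8] and Ghosh [7] treated the Ginibre field through inverse power sums; see [6] for a general framework. Bufetov [1] and Bufetov and Qiu [2] computed the conditional measures of the sine and Ginibre fields by means of regularized multiplicative functionals. DLR equations for all $\beta>0$ are due to Dereudre, Hardy, Leblé and Maïda [3] on the line and to Leblé [11] in the plane. They rest on discrepancy estimates and local laws. All these works control the exterior field through cancellations, and several of them identify it, which we do not. Another route to the dynamics goes through logarithmic derivatives [14, 15].

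The work closest to ours is that of Thoma [16, Theorem 2]. For Coulomb gases in dimension $d\ge2$, he obtained an upper bound on conditional densities from Jensen's inequality and the mean value property, and passed it to weak limits. He pointed out that mutual absolute continuity does not follow from his bound. We borrow both of these steps. What we add is the lower bound, together with the case of the line.

Here is the idea. Condition a finite planar gas on its configuration outside a ball $B_R$. The inner particles then feel a harmonic potential, about which we know nothing. However, their conditional density integrates to one, so the normalized potential is bounded on one side. Harnack's inequality turns this into

$$
c^{-1}a^q\le p\le c
$$

on a smaller ball $B_r$. Here $p$ is the conditional density divided by the Vandermonde factor, and $a$ is the conditional probability that all the inner particles lie in $B_r$. The constants depend neither on the exterior configuration nor on the total number of particles. Since $a\mapsto a^q$ is convex, such an inequality persists in the limit. On the line, the potential is affine up to an error of order $\sum_j y_j^{-2}$, and the same argument applies.

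Section 2 states the results, and Section 3 treats the Dirichlet form. Section 4 gives a sufficient condition for the quasi-Gibbs property, which is proved in Section 5. Sections 6 and 7 verify this condition for the two models. The Appendix recalls why convergence of kernels implies weak convergence.

## 2. Set up and main results

Let $S=\mathbb R^d$ with $d=1$ or $2$, and identify $\mathbb R^2$ with $\mathbb C$. Let $\mathsf S$ be the Polish space of locally finite configurations $\mathsf s=\sum_i\delta_{s_i}$ on $S$, with the vague topology. We write $\pi_A(\mathsf s)=\mathsf s(\cdot\cap A)$ and

$$
B_r=\{|x|<r\},\qquad \mathsf S_r^m=\{\mathsf s:\ \mathsf s(B_r)=m\}.
$$

For a probability measure $\mu$ on $\mathsf S$, put $\mu_r^m=\mu(\cdot\cap\mathsf S_r^m)$. Let $\Lambda_r$ be the Poisson random point field of unit intensity on $B_r$, and let

$$
\mathcal H_r(\mathsf x)=\sum_{x_i\in B_r}\Phi(x_i)+\sum_{x_i,x_j\in B_r,\ i<j}\Psi(x_i,x_j).
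$$

**Definition 2.1** ([13]). The measure $\mu$ is *$(\Phi,\Psi)$-quasi-Gibbs* if the following holds for all $m\in\mathbb N$ and all $r$ in some increasing sequence of natural numbers. There are measures $\mu^m_{r,1}\le\mu^m_{r,2}\le\cdots$ converging weakly to $\mu^m_r$ such that, for each $k$ and $\mu^m_{r,k}\circ\pi_{B_r^c}^{-1}$-a.e. $\mathsf y$,

$$
c^{-1}e^{-\mathcal H_r}1_{\mathsf S_r^m}\Lambda_r\ \le\ \mu^m_{r,k}(\pi_{B_r}\in\cdot\mid\pi_{B_r^c}=\mathsf y)\ \le\ c\,e^{-\mathcal H_r}1_{\mathsf S_r^m}\Lambda_r ,
$$

where $c=c(r,m,k,\mathsf y)\in(0,\infty)$.

From now on $\Psi$ is given by (1.1) with $\beta>0$. For $\mathbf x=(x_1,\dots,x_m)$, set

$$
\Delta(\mathbf x)=\prod_{i<j}|x_i-x_j|^\beta,\qquad \iota(\mathbf x)=\sum_i\delta_{x_i}.
$$

Let $\gamma_r^m$ be the image under $\iota$ of the finite measure $\Delta(\mathbf x)\,d\mathbf x$ on $(B_r)^m$. Denote by $\mu^m_{r,\mathsf y}$ the conditional law of $\pi_{B_r}$ given $\pi_{B_r^c}=\mathsf y$ under $\mu_r^m$. We shall prove the following property.

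**(Q)** For all $r>0$, $m\in\mathbb N$ and $\mu_r^m\circ\pi_{B_r^c}^{-1}$-a.e. $\mathsf y$, there is $c=c(r,m,\mathsf y)\in(0,\infty)$ such that

$$
c^{-1}\gamma_r^m\le\mu^m_{r,\mathsf y}\le c\,\gamma_r^m. \tag{2.1}
$$

If $\Phi$ is locally bounded, then $e^{-\mathcal H_r}1_{\mathsf S_r^m}\Lambda_r$ lies between two positive multiples of $\gamma_r^m$. Hence **(Q) implies that $\mu$ is $(\Phi,\Psi)$-quasi-Gibbs for every locally bounded Borel function $\Phi$**, with $\mu^m_{r,k}=\mu^m_r$ for all $k$.

A function on $\mathsf S$ is *local* if it depends only on $\pi_{B_r}$ for some $r$. It is *smooth* if it is smooth in the positions of the particles. Set

$$
\mathcal E^\mu(f,g)=\frac12\int\sum_i\nabla_{s_i}f\cdot\nabla_{s_i}g\,d\mu ,
$$

and let $\mathcal D^\mu_\infty$ consist of the local smooth $f\in L^2(\mu)$ with $\mathcal E^\mu(f,f)<\infty$.

**Lemma 2.1.** *Suppose that $\mu$ satisfies (Q) and has locally bounded correlation functions. Then $(\mathcal E^\mu,\mathcal D^\mu_\infty)$ is closable on $L^2(\mu)$. Its closure is a local quasi-regular Dirichlet form, and is associated with a $\mu$-reversible diffusion.*

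### 2.1. The Dyson model

Let $S=\mathbb R$, $\sigma(x)=\sin(\pi x)/(\pi x)$ and $I(x)=\int_0^x\sigma(u)\,du$. Define $\mathsf K_2=\sigma$ and

$$
\mathsf K_1(x)=\begin{pmatrix}\sigma(x)&\sigma'(x)\\ I(x)-\frac12\operatorname{sgn}x&\sigma(x)\end{pmatrix},\qquad
\mathsf K_4(x)=\begin{pmatrix}\sigma(2x)&\sigma'(2x)\\ I(2x)&\sigma(2x)\end{pmatrix}.
$$

The Dyson random point field $\mu_{\mathrm{dys},\beta}$ has correlation functions $\det[\mathsf K_\beta(x_i-x_j)]_{i,j\le n}$. For $\beta=1,4$, the entries are read as quaternions and $\det$ is the quaternion determinant [4].

**Theorem 2.2.** *For $\beta=1,2,4$, the measure $\mu_{\mathrm{dys},\beta}$ satisfies (Q). In particular, it is quasi-Gibbs with $\Phi=0$ and $\Psi(x,y)=-\beta\log|x-y|$.*

### 2.2. The Ginibre random point field

Let $S=\mathbb C$. The Ginibre random point field $\mu_{\mathrm{gin}}$ is determinantal with kernel

$$
\mathsf K_{\mathrm{gin}}(z,w)=\pi^{-1}\exp\bigl(z\bar w-\tfrac12|z|^2-\tfrac12|w|^2\bigr).
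$$

**Theorem 2.3.** *The measure $\mu_{\mathrm{gin}}$ satisfies (Q) with $\beta=2$. In particular, it is quasi-Gibbs with $\Phi(z)=|z|^2$ and $\Psi(z,w)=-2\log|z-w|$.*

All four kernels are locally bounded, so Lemma 2.1 yields the diffusions of [13].

**Corollary 2.4.** *Let $\mu$ be $\mu_{\mathrm{dys},\beta}$ with $\beta=1,2,4$, or $\mu_{\mathrm{gin}}$. The closure of $(\mathcal E^\mu,\mathcal D^\mu_\infty)$ on $L^2(\mu)$ is associated with a $\mu$-reversible diffusion.*

## 3. Preliminaries on the Dirichlet form

This section is needed only for Corollary 2.4. The argument is the usual reduction to finite dimensions, as in [12, 13].

We use one general result [12, Theorem 1 and Corollary 1]. Suppose that the form is closable, that the $m$-particle density functions of $\mu$ on each ball are bounded, and that each ball contains finitely many particles on average. Then the closure is a local quasi-regular Dirichlet form with an associated $\mu$-reversible diffusion.

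*Proof of Lemma 2.1.* Density functions are dominated by correlation functions, so only closability has to be shown. Let $f_n$ be an $\mathcal E^\mu$-Cauchy sequence with $f_n\to0$ in $L^2(\mu)$. The gradients $\nabla f_n(\mathsf s,s_i)=\nabla_{s_i}f_n(\mathsf s)$ converge to some $G$ in $L^2(\mathsf s(dx)\mu(d\mathsf s))$, and we must prove that $G=0$. After passing to a subsequence, we may assume that

$$
\sum_n\bigl(\|f_n\|^2+\|\nabla f_n-G\|^2\bigr)<\infty .
$$

Fix $r$ and $m$, and disintegrate this sum with respect to $\mathsf y=\pi_{B_r^c}(\mathsf s)$. By the lower bound in (2.1), for a.e. $\mathsf y$ the functions $F_n(\mathbf x)=f_n(\iota(\mathbf x)+\mathsf y)$ satisfy

$$
F_n\to0,\qquad \nabla_{x_i}F_n\to G(\iota(\mathbf x)+\mathsf y,x_i)\qquad\text{in }L^2((B_r)^m,\Delta\,d\mathbf x).
$$

On the open set where the $x_i$ are distinct, $\Delta$ is continuous and positive. Both limits therefore hold there in the sense of distributions, and so the second limit vanishes Lebesgue-a.e. By the upper bound in (2.1), $G(\mathsf s,s_i)=0$ for all $s_i\in B_r$ and $\mu^m_r$-a.e. $\mathsf s$. Since $r$ and $m$ are arbitrary, $G=0$. ∎

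## 4. A sufficient condition for the quasi-Gibbs property

We consider probability measures $\mu^N$ and $\mu$ on $\mathsf S$ with the following properties.

**(A.1)** $\mu^N$ is the image under $\iota$ of the probability measure

$$
Z_N^{-1}e^{-\sum_i\Phi^N(x_i)}\Delta(\mathbf x)\,d\mathbf x\quad\text{on }S^N ,
$$

where $\sup_N\sup_{B_R}|\Phi^N|<\infty$ for each $R$.

**(A.2)** $\mu^N\to\mu$ weakly as $N\to\infty$, possibly along a subsequence.

**(A.3)** The one-point functions of the $\mu^N$ are bounded by a constant $c_1$ independent of $N$.

**Theorem 4.1.** *Let $d\in\{1,2\}$ and $\beta>0$. If (A.1)–(A.3) hold, then $\mu$ satisfies (Q).*

The proof has two steps. The first bounds the conditional densities of $\mu^N$. The second rewrites these bounds as linear inequalities between measures and lets $N\to\infty$. No convergence of conditional measures is required.

## 5. Proof of Theorem 4.1

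Fix $m\in\mathbb N$ and radii $0<r<R$. Write $\gamma=\gamma_r^m$, and choose $r_1,r_2$ with $r<r_1<r_2<R$.

### 5.1. The first step: finitely many particles

When $d=1$, "harmonic" means affine.

**Lemma 5.1.** *For each $K\ge0$ there are constants $c_2,q\ge1$ with the following property. Let $V$ be a Borel function on $B_{r_2}$ such that $|V-h|\le K$ for some harmonic function $h$ on $B_{r_2}$. Put*

$$
p(\mathbf x)=e^{V(x_1)+\dots+V(x_m)},\qquad a=\int_{(B_r)^m}p\,\Delta\,d\mathbf x .
$$

*If $\int_{(B_{r_2})^m}p\,\Delta\,d\mathbf x\le1$, then*

$$
c_2^{-1}a^q\le p(\mathbf x)\le c_2\qquad\text{for all }\mathbf x\in(B_r)^m. \tag{5.1}
$$

*The constants depend only on $d,\beta,m,r,r_1,r_2$ and $K$.*

*Proof.* Replacing $V$ by $h-K$ multiplies $p$ by a factor between $e^{-2mK}$ and $1$. We may thus assume that $V$ is harmonic.

Let $z\in B_{r_1}$, and let $D\subset B_{r_2}$ be the ball with center $z$ and radius $r_2-r_1$. Jensen's inequality and the mean value property give

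$$
0\ge\log\int_{D^m}p\,\Delta\,d\mathbf x\ \ge\ m\log|D|+mV(z)+\frac1{|D|^m}\int_{D^m}\log\Delta\,d\mathbf x .
$$

The last term is finite. It does not depend on $z$, because $\Delta$ is translation invariant. Hence $V\le M$ on $B_{r_1}$, for a constant $M$ independent of $V$. This proves the upper bound.

The function $M-V$ is nonnegative and harmonic on $B_{r_1}$. By Harnack's inequality,

$$
M-V(x)\le q\,\bigl(M-V(x')\bigr)\qquad(x,x'\in B_r),\qquad q=\Bigl(\frac{r_1+r}{r_1-r}\Bigr)^d .
$$

Sum over the $m$ coordinates and exponentiate. This gives

$$
e^{-mM}p(\mathbf x)\ge\bigl(e^{-mM}p(\mathbf x')\bigr)^q\qquad\text{for all }\mathbf x,\mathbf x'\in(B_r)^m .
$$

Take the supremum over $\mathbf x'$. Since $\sup_{(B_r)^m}p\ge a/\gamma(\mathsf S)$, the lower bound follows. ∎

We apply the lemma to $\mu^N$, conditioned on the configuration outside the larger ball $B_R$. Set

$$
\xi=\pi_{B_r},\qquad \eta=\pi_{B_R^c},\qquad \mathsf A=\{\mathsf s:\ \mathsf s(B_r)=\mathsf s(B_R)=m\}.
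$$

Define $T(\mathsf y)=\sum_{|y_j|\ge r}|y_j|^{-2}$ if $d=1$, and $T=0$ if $d=2$. Fix $t>0$.

**Lemma 5.2.** *There are densities $p_N$ such that*

$$
\mu^N(\mathsf A\cap\{\xi\in d\mathsf x\}\mid\eta=\mathsf y)=p_N(\mathsf x,\mathsf y)\,\gamma(d\mathsf x).
$$

*With $a_N(\mathsf y)=\int p_N(\mathsf x,\mathsf y)\gamma(d\mathsf x)$, they satisfy*

$$
c_2^{-1}a_N(\mathsf y)^q\le p_N(\mathsf x,\mathsf y)\le c_2\qquad\text{whenever }T(\mathsf y)\le t. \tag{5.2}
$$

*The constants $c_2,q\ge1$ do not depend on $N$, $\mathsf x$ or $\mathsf y$.*

*Proof.* If $\mathsf y$ does not have $N-m$ points, take $p_N=0$. Otherwise (A.1) shows that, given $\eta=\mathsf y$, the $m$ points in $B_R$, listed in random order, have probability density $e^{\sum_iV(x_i)}\Delta(\mathbf x)$ on $(B_R)^m$. Here

$$
V(x)=-\Phi^N(x)+\beta\sum_j\log|x-y_j|+\text{const},
$$

and the constant accounts for the normalization. So we take $p_N(\iota(\mathbf x),\mathsf y)=e^{\sum_iV(x_i)}$.

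If $d=2$, the finite sum over $j$ is harmonic on $B_R$. If $d=1$, Taylor's formula gives

$$
\Bigl|\log|x-y_j|-\log|y_j|+\frac{x}{y_j}\Bigr|\le\frac{c_3}{y_j^2}\qquad(|x|<r_2),\qquad c_3=\frac{r_2^2}{1-r_2/R}.
$$

The sum is then within $c_3T(\mathsf y)$ of an affine function on $B_{r_2}$. In both cases, Lemma 5.1 applies with $K=\sup_N\sup_{B_R}|\Phi^N|+\beta c_3t$. ∎

### 5.2. The second step: the limit $N\to\infty$

Put $w=\max(t-T,0)$, and define finite measures on $\mathsf S$ and $\mathsf S\times\mathsf S$ by

$$
\int g\,d\nu_N=\int g(\eta)\,w(\eta)\,d\mu^N,\qquad
\int f\,dJ_N=\int_{\mathsf A}f(\xi,\eta)\,w(\eta)\,d\mu^N .
$$

Let $\alpha_N$ be the second marginal of $J_N$. Define $\nu$, $J$ and $\alpha$ in the same way from $\mu$.

**Lemma 5.3.** *We have $\nu_N\to\nu$, $J_N\to J$ and $\alpha_N\to\alpha$ weakly.*

*Proof.* For $0\le\varphi\in C_c(S)$, the map $\mathsf s\mapsto\int\varphi\,d\mathsf s$ is nonnegative and continuous. By (A.2) and (A.3), the intensity of $\mu$ is therefore at most $c_1$. In particular, each fixed sphere contains no particle $\mu$-a.s. It follows that $\xi$, $\eta$ and $1_{\mathsf A}$ are $\mu$-a.e. continuous. This proves the lemma for $d=2$, where $w$ is constant.

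For $d=1$ and $L>R$, define $w_L$ as $w$, but with the sum in $T$ restricted to $|y_j|<L$. Then $w_L(\eta)$ is bounded and $\mu$-a.e. continuous, so the claim holds with $w_L$ in place of $w$. Moreover,

$$
|w(\eta)-w_L(\eta)|\le\sum_{|s_i|\ge L}|s_i|^{-2}.
$$

The right-hand side has mean at most $2c_1/L$ under $\mu$ and under every $\mu^N$. Now let $L\to\infty$. ∎

*Proof of Theorem 4.1.* By Lemma 5.2, we have $J_N=p_N\cdot(\gamma\otimes\nu_N)$ and $\alpha_N=a_N\nu_N$. Also, $\nu_N$ is carried by $\{T<t\}$. For all $a\ge0$ and $\delta>0$,

$$
\delta^{q-1}(a-\delta)\le a^q .
$$

Hence (5.2) yields the following inequalities between measures:

$$
J_N\le c_2\,\gamma\otimes\nu_N,\qquad
\delta^{q-1}\,\gamma\otimes\alpha_N\le\delta^q\,\gamma\otimes\nu_N+c_2J_N. \tag{5.3}
$$

Every measure in (5.3) converges weakly by Lemma 5.3, and inequalities between finite measures are preserved by weak limits. Thus (5.3) holds for $J$, $\nu$ and $\alpha$.

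By the first inequality, $J$ has a density $p\le c_2$ with respect to $\gamma\otimes\nu$. Then $\alpha=a\nu$, where $a(\mathsf y)=\int p(\mathsf x,\mathsf y)\gamma(d\mathsf x)$. The second inequality says that

$$
\delta^{q-1}\bigl(a(\mathsf y)-\delta\bigr)\le c_2\,p(\mathsf x,\mathsf y)\qquad\gamma\otimes\nu\text{-a.e.}
$$

This holds simultaneously for all rational $\delta>0$, and so for all $\delta>0$. Taking $\delta=a(\mathsf y)/2$ when $a(\mathsf y)>0$, we find

$$
c_2^{-1}\bigl(a(\mathsf y)/2\bigr)^q\le p(\mathsf x,\mathsf y)\le c_2\qquad\gamma\otimes\nu\text{-a.e.} \tag{5.4}
$$

For $\alpha$-a.e. $\mathsf y$ we have $a(\mathsf y)>0$, and the conditional law of $\mathsf x$ given $\mathsf y$ under $J$ is $a(\mathsf y)^{-1}p(\mathsf x,\mathsf y)\gamma(d\mathsf x)$. By (5.4), this law lies between two positive multiples of $\gamma$.

It remains to identify this law with $\mu^m_{r,\mathsf y}$. Put $\zeta=\pi_{B_r^c}$ and $W(\mathsf y)=1_{\{\mathsf y(B_R)=0\}}w(\mathsf y)$. On $\mathsf A$ we have $\eta=\zeta$, and $1_{\mathsf A}w(\eta)=1_{\mathsf S_r^m}W(\zeta)$. Therefore

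$$
J(d\mathsf x\,d\mathsf y)=\mu^m_{r,\mathsf y}(d\mathsf x)\,W(\mathsf y)\,(\mu^m_r\circ\zeta^{-1})(d\mathsf y).
$$

By uniqueness of the disintegration, (2.1) holds for $\mu^m_r\circ\zeta^{-1}$-a.e. $\mathsf y$ with $W(\mathsf y)>0$.

Finally, take $R=r+1/n$ and $t=n$, with $n\in\mathbb N$. Almost every configuration under $\mu$ is locally finite and has no particle on $\partial B_r$. It also has $T<\infty$, because the intensity of $\mu$ is bounded. For such a configuration, $W(\zeta)>0$ once $n$ is large. Hence (2.1) holds for a.e. $\mathsf y$. ∎

**Remark 5.1.** For $d=2$, assumption (A.3) can be dropped. It was used only to show that fixed spheres are $\mu$-a.s. empty, and for any $\mu$ this is true for all but countably many radii. Choosing $r$ and $R$ among these radii proves (2.1) for arbitrarily large $r$. The upper bound in (2.1) then shows that every fixed sphere is a.s. empty, so the proof applies to all $r$. Thus every weak limit of planar gases satisfying (A.1) is quasi-Gibbs, at every temperature.

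## 6. Proof of Theorem 2.2

As in [13], we start from the circular ensemble. Let $\theta_1,\dots,\theta_N\in(-\pi,\pi)$ have density proportional to $\prod_{i<j}|e^{\mathrm i\theta_i}-e^{\mathrm i\theta_j}|^\beta$, and put $u_i=N\theta_i/2\pi$. By rotation invariance, the $u_i$ have intensity one on $(-N/2,N/2)$.

For $\beta=1,2,4$, Dyson's formulas [4] express the correlation functions of the $u_i$ as (quaternion) determinants of kernels that converge to $\mathsf K_\beta$ uniformly on compact sets. By Lemma A.1, $\sum_i\delta_{u_i}$ converges in law to $\mu_{\mathrm{dys},\beta}$.

To make the interaction exactly (1.1), we apply the classical stereographic projection to the Cauchy ensemble [5, Chapter 2]. Let $\mu^N$ be the law of $\sum_i\delta_{x_i}$, where

$$
x_i=\frac N\pi\tan\frac{\theta_i}2=\frac N\pi\tan\frac{\pi u_i}N .
$$

With $\lambda(x)=1+\pi^2x^2/N^2$, we have

$$
|e^{\mathrm i\theta_i}-e^{\mathrm i\theta_j}|=\frac{2\pi}N\,\frac{|x_i-x_j|}{\sqrt{\lambda(x_i)\lambda(x_j)}},\qquad du_i=\frac{dx_i}{\lambda(x_i)} .
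$$

Thus $\mu^N$ has the form required in (A.1), with

$$
\Phi^N=\Bigl(1+\frac{\beta(N-1)}2\Bigr)\log\lambda,\qquad 0\le\Phi^N(x)\le(1+\beta)\frac{\pi^2x^2}N .
$$

Its one-point function is $1/\lambda\le1$, which gives (A.3).

To check (A.2), let $0\le\varphi\in C_c(\mathbb R)$ be supported in $[-L,L]$, and let $N>2L$. Since $|x_i|\ge|u_i|$, only the indices with $|u_i|\le L$ contribute to $\sum_i(\varphi(x_i)-\varphi(u_i))$. Consequently

$$
E\Bigl|\sum_i\varphi(x_i)-\sum_i\varphi(u_i)\Bigr|\le2L\sup_{|u|\le L}\Bigl|\varphi\Bigl(\frac N\pi\tan\frac{\pi u}N\Bigr)-\varphi(u)\Bigr|\longrightarrow0 .
$$

The two Laplace functionals therefore have the same limit, and $\mu^N\to\mu_{\mathrm{dys},\beta}$ weakly. Theorem 4.1 now gives (Q). ∎

**Remark 6.1.** The restriction $\beta\in\{1,2,4\}$ served only to identify the limit. For every $\beta>0$, the same proof gives (Q) for the scaling limit of the circular $\beta$-ensemble constructed in [10].

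## 7. Proof of Theorem 2.3

Let $\mu^N$ be the Ginibre ensemble of $N$ eigenvalues. It has the form (A.1) with $\beta=2$ and $\Phi^N(z)=|z|^2$, and it is determinantal with kernel

$$
\mathsf K^N_{\mathrm{gin}}(z,w)=\frac1\pi\,e^{-(|z|^2+|w|^2)/2}\sum_{k=0}^{N-1}\frac{(z\bar w)^k}{k!};
$$

see [5, Chapter 15]. Since $\mathsf K^N_{\mathrm{gin}}(z,z)\le1/\pi$, (A.3) holds. The kernels converge to $\mathsf K_{\mathrm{gin}}$ uniformly on compact sets, so Lemma A.1 gives (A.2). Theorem 4.1 now gives (Q). ∎

## Appendix. Weak convergence of the finite ensembles

The following fact is standard, and we include its proof for completeness.

**Lemma A.1.** *Suppose that the correlation functions $\rho^n_N$ of $\mu^N$ and $\rho^n$ of $\mu$ are (quaternion) determinants of kernels $\mathsf K^N$ and $\mathsf K$. If $\mathsf K$ is locally bounded and $\mathsf K^N\to\mathsf K$ uniformly on compact sets, then $\mu^N\to\mu$ weakly.*

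*Proof.* Let $0\le\varphi\in C_c(S)$. On $(\operatorname{supp}\varphi)^n$, Hadamard's inequality gives $\rho^n_N,\rho^n\le(cn)^{n/2}$ for all large $N$, with $c$ independent of $n$ and $N$. In the quaternion case, we apply it to the associated $2n\times2n$ complex matrix, whose determinant is the square of the quaternion determinant [4]. Hence the expansion

$$
\int e^{-\sum_i\varphi(s_i)}\,d\mu^N=\sum_{n\ge0}\frac1{n!}\int_{S^n}\prod_{i=1}^n\bigl(e^{-\varphi(x_i)}-1\bigr)\,\rho^n_N(\mathbf x)\,d\mathbf x
$$

converges absolutely. By dominated convergence, it tends to the corresponding expansion for $\mu$. Convergence of Laplace functionals implies weak convergence [9, Theorem 16.16]. ∎
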